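\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\title{Analytic evaluation of the contribution of
$\pi^0\gamma^*\gamma^*$ to muon g-2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pion-pole contribution to muon g-2 is reduced exactly to a single
integral for transition form factors with any number of vector meson poles of
arbitrary masses. For a general form factor, the complete leading power of the
chiral expansion is found in closed form as a function of $m_\pi/m_\mu$. This
gives the two-loop chiral result for the pion pole in
$a_\mu-(m_\mu/m_e)^2a_e$. Under mild conditions on the shape of the form
factor, the contribution is proved to be positive and to increase with the
form factor.
\end{abstract}
\newpage

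Experiment now fixes the anomalous magnetic moment of the muon at [1]
\[a_\mu=116592071.5(14.5)\times10^{-11}.\]
The prediction is about four times less precise, because of hadronic vacuum
polarization and light-by-light scattering. The largest light-by-light term is
the pion pole $a^{\pi}$, a two-loop integral over two
$\pi^0\gamma^*\gamma^*$ form factors.

Li [2] derived a form factor made of vector meson poles and a polynomial from
the quark loop. He obtained a slope of $0.046$ and, by numerical integration
with a cut-off of $0.5$ GeV, $a^\pi=84.8\times10^{-11}$. Dispersion relations
have since given a slope of $0.0315(9)$ and
$a^\pi=62.6^{+3.0}_{-2.5}\times10^{-11}$ [3]. Rational approximants [4] and
lattice QCD [5] give compatible values. In all these works the loop integral
is done numerically.

Much less is known about the integral analytically. It is three-dimensional
for a general form factor [6,7]. For the pole form factors of large $N_C$ QCD,
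Knecht and Nyffeler [8] reduced it to two dimensions. For vector meson
dominance (VMD) with one mass $M$, Blokland, Czarnecki and Melnikov [9] gave
the first terms of a double series in $m_\mu^2/M^2$ and
$\delta=m_\pi^2/m_\mu^2-1$. Chiral perturbation theory has supplied the double
logarithm [10] and the single logarithm [11], but not the mass dependence of
the remaining term. That term is needed for the observable
$a_{\mu-e}=a_\mu-(m_\mu/m_e)^2a_e$ of Ref.~[12], where its two-loop
calculation is left open. The sign of $a^\pi$ has been established case by
case, since the main weight function is negative in part of the integration
region [7].

In this paper three results are derived which, to our knowledge, are new.
First, the double integral of Ref.~[8] is replaced by a single one,
Eq.~\eqref{K}. It is exact in all masses and so contains the whole series of
Ref.~[9]. Second, the missing chiral term is found in closed form,
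Eqs.~\eqref{main}--\eqref{R}. Third, $a^\pi$ is shown to be positive and
monotonic in the form factor, Eq.~\eqref{order}. These results concern the
loop integral, and the form factor remains an input. The angular integrations
follow the Gegenbauer method as used in Ref.~[8]. Single-integral
representations of scalar two-loop self-energies are known [13], but they are
not needed here.

We use units in which the lepton mass is $m=1$, and put $r=m_\pi^2/m^2$. The
Euclidean photon virtualities are $x$, $y$ and $w=x+y+2\sqrt{xy}\cos\theta$.
The form factor of an on-shell pion is $F_0f(x,w)$, where $f$ is symmetric and
$f(0,0)=1$. Define
\[\Delta=\sqrt{xy}\,\sin\theta,\qquad
\lambda(x,y,w)=x^2+y^2+w^2-2xy-2xw-2yw=-4\Delta^2,\]
and $D_x=(y+w-x)/2$, $D_y=(x+w-y)/2$. To each virtuality we assign
$\rho_x\in(0,1)$ by
\[x=\frac{(1-\rho_x)^2}{\rho_x},\qquad v_x=1-\rho_x,\qquad
n_x=\frac{\rho_x}{v_x}=\frac{v_x}{x},\qquad
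\sigma_x=1+2n_x=\sqrt{1+4/x}.\]
Finally, let $z=\sqrt{\rho_x\rho_y}=n_xn_y\sqrt{xy}$ and
$\phi=-\arg(1-ze^{i\theta})$. Our starting point is the standard
representation [6,7]
\begin{align}
a^\pi&=\Big(\frac{\alpha}{\pi}\Big)^3m^2F_0^2\,A,\qquad A=A_1+A_2,
\nonumber\\
A_1&=\frac{2\pi}{3}\int d\Gamma\,
\frac{\Delta^3N_1\,f(x,w)f(y,0)}{xyw\,(y+r)},\qquad
A_2=\frac{\pi}{3}\int d\Gamma\,
\frac{N_2\,f(x,y)f(w,0)}{xyw\,(w+r)},\label{start}\\
N_1&=n_x+(2-y)\frac{\phi}{\Delta},\qquad
N_2=(xyw+2\Delta^2)\phi-\Delta(v_xD_x+v_yD_y),\nonumber
\end{align}
where $d\Gamma=dx\,dy\,dw$ runs over $x,y,w>0$, $\lambda<0$. In this notation
the kernels of Ref.~[7] are $I_1=-8\Delta^2N_1/(xyw)$ and
$I_2=-4N_2/(xyw\Delta)$.

The obstacle to further integration is that $\phi$ contains both square roots
$\sigma_x$ and $\sigma_y$. They can be separated. In the triangle with sides
$\sqrt x,\sqrt y,\sqrt w$, let $\gamma_x$ be the angle opposite to $\sqrt x$,
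so that $\sqrt w\,e^{i\gamma_x}=\sqrt y+\sqrt x\,e^{i\theta}$. Put
\begin{equation}
2\psi_x=-\arg(1-\rho_xe^{2i\gamma_x})
=\arg(\cos\gamma_x+i\sigma_x\sin\gamma_x)-\gamma_x ,\label{psi}
\end{equation}
and define $\gamma_y$, $\psi_y$ likewise. Note that $\psi_x$ is symmetric in
$y$ and $w$. Using $\sqrt x=\rho_x^{-1/2}-\rho_x^{1/2}$ one finds
\[1-\rho_xe^{2i\gamma_x}=
\frac{(1-ze^{i\theta})(1+\sqrt{\rho_x/\rho_y}\,e^{i\theta})}
{1+\sqrt{y/x}\,e^{i\theta}}.\]
Let $x_<$ and $x_>$ be the smaller and the larger of $x,y$, and let
$k_1^2=\rho_{x_>}/\rho_{x_<}$, $k_2^2=x_</x_>$. Since
$\arg(1+e^{i\theta}/k)=\theta-\arg(1+ke^{i\theta})$, we obtain
\begin{equation}
\psi_x=\sum_{l\ge1}\frac{\sin l\theta}{2l}
\Big\{z^l+\mathrm{sgn}(x-y)\big[(-k_1)^l-(-k_2)^l\big]\Big\},
\qquad \phi=\psi_x+\psi_y .\label{split}
\end{equation}
Insert this in Eq.~\eqref{start}. In $A_2$ the terms labelled by $x$ and by
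$y$ contribute equally. We keep twice the former and rename
$y\leftrightarrow w$. For any form factor for which the separate terms
converge, this gives
\begin{align}
A=\frac{\pi}{6}\int d\Gamma\,\frac{f(x,w)f(y,0)}{xyw\,(y+r)}
\Big\{&[4xyw+(y-4)\lambda]\,\psi_x+(y-2)\lambda\,\psi_y\nonumber\\
&+[x^2-(y-w)^2]\,n_x\Delta\Big\}.\label{new}
\end{align}

Consider now the pole form factors
\begin{equation}
f(x,w)=\sum_{i,j}c_{ij}\,\frac{s_i}{x+s_i}\,\frac{s_j}{w+s_j},
\qquad c_{ij}=c_{ji},\quad s_i=M_i^2/m^2 .\label{poles}
\end{equation}
The factor in front of the braces in Eq.~\eqref{new} is then a sum of products
$U(x)W(w)g(y)$, with
\[U=\frac{s_1}{x(x+s_1)},\qquad W=\frac{s_2}{w(w+s_2)},\qquad
g=\frac{s_3}{y(y+r)(y+s_3)} .\]
We write $U=\sum_aU_a/(x+a)$, and similarly for $W$ and $g$. The residues are
\begin{gather*}
U_0=W_0=1,\qquad U_{s_1}=W_{s_2}=-1,\\
g_0=\frac1r,\qquad g_r=-\frac{s_3}{r(s_3-r)},\qquad g_{s_3}=\frac{1}{s_3-r}.
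\end{gather*}
Eq.~\eqref{psi} gives $|\psi_x|\le n_x\Delta/\sqrt{yw}$. Also $n_x<1/x$,
$\Delta^2\le x\sqrt{yw}$ and $|x^2-(y-w)^2|\le4x\sqrt{yw}$. Each term in the
braces is therefore at most a constant times $\Delta(1+y+\sqrt{yw})$. Since
$\Delta\,d\Gamma\propto d^4Q_1d^4Q_2$, power counting shows that each
converges absolutely. We may thus integrate the $\psi_y$ term at fixed $y$,
and the other two at fixed $x$.

The angular integrals follow from Eq.~\eqref{split} and
\begin{gather}
\int\frac{dw}{\pi}\frac{\sin l\theta}{w+c}=-(-\xi)^l,\qquad
\xi+\frac1\xi=\frac{x+y+c}{\sqrt{xy}},\quad\xi\le1,\nonumber\\
\int\frac{dw}{\pi}\sin l\theta=\sqrt{xy}\,\delta_{l1},\qquad
\int\frac{dw}{\pi}(w-x-y)\sin l\theta=xy\,\delta_{l2}.\label{ang}
\end{gather}
The main function required is
\[\Psi(x;b,c)=\frac1\pi\int\frac{dy\,dw\;\psi_x}{(y+b)(w+c)}=\Psi(x;c,b).\]
Take $c>0$ and put $k=\xi\sqrt{y/x}$. Summing the series gives
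\begin{equation}
\frac2\pi\int\frac{dw\,\psi_x}{w+c}=
\ln\frac{1-v_xk-\rho_x\xi^2}{1-k}
-\Theta(y-x)\ln\Big[1+\frac{(\rho_x-\rho_y)^2}{c\,\rho_x\rho_y}\Big].
\label{twologs}
\end{equation}
For $y>x$ we have used that the last bracket equals
$(1-k_1\xi)(1-\xi/k_1)/[(1-k_2\xi)(1-\xi/k_2)]$.

Each logarithm is made rational by its own substitution. In the first put
$k=j/(j+c)$, that is $y=j(j+x+c)/(j+c)$. In the second put
$1/\rho_y=j+1/\rho_x$. In both cases $0<j<\infty$, and with
$\epsilon=(1,1,-1)$
\[y+b=\prod_{i=1}^3(j+p_i)^{\epsilon_i},\qquad
\text{argument of the logarithm}=\prod_{l=1}^3(1+j/q_l)^{\epsilon_l}.\]
Write $c_\pm=(c\pm\sqrt{c^2-4c})/2$, similarly $b_\pm$, and
$\lambda_{bc}=(x+b+c)^2-4bc$. The parameters of the first and second (primed)
logarithms are
\begin{align*}
p_{1,2}&=\tfrac12\big(x+b+c\pm\sqrt{\lambda_{bc}}\big),& p_3&=c,&
q_{1,2}&=c_\pm/\rho_x+c_\mp,& q_3&=x+c,\\
p'_{1,2}&=1/\rho_x-1+b_\pm,& p'_3&=1/\rho_x,&
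q'_{1,2}&=c_\pm/\rho_x,& q'_3&=1/\rho_x .
\end{align*}
All have positive real part, except that $p_2=0$ when $b=0$. For such values,
with principal branches,
\[\int_0^Y\frac{dj}{j+p}\ln\Big(1+\frac jq\Big)
=\tfrac12\ln^2\frac Yq+\Li\Big(1-\frac pq\Big)+o(1).\]
This is evident at $p=q$, and the $p$ derivatives of the two sides agree.
Since $q_1q_2/q_3=q_1'q_2'/q_3'=c/\rho_x$, the cut-off $Y$ cancels between the
two logarithms. Hence
\begin{gather}
\Psi(x;b,c)=\tfrac12\big[{\cal D}(p,q)-{\cal D}(p',q')\big],\label{Psi}\\
{\cal D}(p,q)=\sum_{i,l}\epsilon_i\epsilon_l\,\Li\Big(1-\frac{p_i}{q_l}\Big)
+\tfrac12\sum_l\epsilon_l\ln^2q_l .\nonumber
\end{gather}
The case $c=0<b$ follows by symmetry. At $c=0$ the series sums to
$\int dw\,\psi_x/(\pi w)=\Theta(y-x)Z$, where
\[Z=\ln\frac{1-\rho_x\rho_y}{v_{x_>}} .\]
Differentiating $\int_x^\infty Z\,dy/y$ with respect to $\rho_x$ then shows
that $\Psi(x;0,0)=\Li(\rho_x)$.

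Two elementary functions are also needed. By Eqs.~\eqref{split} and
\eqref{ang}, $\int dw\,\psi_x/\pi$ equals $y\rho_x/2$ for $y<x$ and
$x(\sigma_xv_y-1)/2$ for $y>x$. Its integral with weight $1/(y+b)$ is, up to a
divergent term independent of $b$,
\begin{align}
T(x;b)={}&\frac{x\sigma_x}{2}\sum_\pm(1-b_\mp)\ln(v_x+\rho_xb_\pm)\nonumber\\
&-v_x\ln(x+b)-\frac{b\rho_x}{2}\ln\Big(1+\frac xb\Big).\label{T}
\end{align}
Next, $\Delta\,dy\,dw/\pi=x\,d^4Q_2/\pi^2$ is a one-loop measure. Thus
$\int dw\,\Delta/\pi=xy$, and the integral of $\Delta/[\pi(y+b)(w+c)]$ is
$xB$, up to a term independent of $b$ and $c$. Here $B$ is the usual bubble
\begin{equation}
B(x;b,c)=-\int_0^1du\,\ln[u(1-u)x+ub+(1-u)c].\label{B}
\end{equation}

It remains to remove the polynomials in Eq.~\eqref{new}. Let
$G(y)=\sum_bG_b/(y+b)$ have a finite limit $G_\infty$ of $y^2G$ at infinity.
Let $P(y,w)$ be $(y-w)^2$ plus terms of lower degree. Partial fractions in $w$
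and then in $y$ give
\[P\,G(y)W(w)=\sum_{b,c}\frac{G_bW_c\,P(-b,-c)}{(y+b)(w+c)}
+G_\infty W(w)+s_2\,G(y).\]
For the $\lambda\psi_x$ term take $G=(y-4)g$, with $G_\infty=s_3$. For the
$n_x\Delta$ term take $G=g$, with $G_\infty=0$. For the $\lambda\psi_y$ term
exchange $x$ and $y$ and take $G=U$, with $G_\infty=s_1$. The product $yg\,wW$
has no polynomial part. The constants omitted from $T$ and $B$ cancel, because
$\sum U_a=\sum W_c=\sum g_b=\sum bg_b=0$. Calling the last integration
variable $x$ in every term, we obtain the first result:
\begin{gather}
A=\sum_{i,j,k,l}c_{ij}c_{kl}\,K(s_i,s_j,s_k),\nonumber\\
K(s_1,s_2,s_3)=\frac{\pi^2}{6}\int_0^\infty dx\,
\big[U(x)\,{\cal A}(x)+(x-2)\,g(x)\,{\cal B}(x)\big],\label{K}
\end{gather}
where
\begin{align*}
{\cal A}={}&\sum_{b,c}g_bW_c\Big\{[4xbc-(b+4)\lambda_{bc}]\Psi(x;b,c)
+v_x[x^2-(b-c)^2]B(x;b,c)\Big\}\\
&+s_3\sum_cW_cT(x;c)-s_2\sum_b(b+4)g_bT(x;b)
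-v_x\frac{s_2s_3}{s_3-r}\ln\frac{s_3}{r},\\
{\cal B}={}&\sum_{a,c}U_aW_c\lambda_{ac}\Psi(x;a,c)
+s_1\sum_cW_cT(x;c)+s_2\sum_aU_aT(x;a).
\end{align*}
The sums run over $a\in\{0,s_1\}$, $b\in\{0,r,s_3\}$, $c\in\{0,s_2\}$.

No mass has been assumed small, so Eq.~\eqref{K} applies equally to $\eta$,
$\eta'$ and to any lepton. The sums in Eq.~\eqref{poles} may be replaced by
spectral integrals whenever the resulting integrals converge absolutely. Terms
of $f$ that depend on only one virtuality are obtained by sending one mass to
infinity in $K(s_1,s_2,s_3)+K(s_2,s_1,s_3)$. This limit exists by dominated
convergence in Eq.~\eqref{start}, as the estimates below show. In this way
Eq.~\eqref{K} covers the LMD and LMD+V form factors of Ref.~[8]. It also
covers the form factor of Ref.~[2], with the pion on shell and with no
cut-off.

We now drop the assumption \eqref{poles} and turn to the chiral expansion.
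Define the scale $\Lambda$ of a form factor by
\begin{equation}
L\equiv\ln\frac{\Lambda^2}{m^2}=-\int_0^\infty dx\,\ln x\,\frac{d}{dx}f(x,x).
\label{L}
\end{equation}
For VMD, $L=\ln(M^2/m^2)-1$. Put $s=\Lambda^2/m^2$ and
$f(x,w)=\hat f(x/s,w/s)$. We assume only that
\begin{equation}
|\hat f|+(1+w)|\partial_w\hat f|\le\frac{C}{1+\min(x,w)},\label{decay}
\end{equation}
which holds for all the finite pole sums above. The second result is that, for
$s\to\infty$ at fixed $r$ and $\hat f$,
\begin{equation}
A=\frac{\pi^2}{6}\Big\{\frac92L^2+3[E(r)+2]L+R(r)+9\eta\Big\}+o(1).
\label{main}
\end{equation}
The number $\eta$, given in Eq.~\eqref{eta}, depends on $\hat f$ but not on
$m$ or $m_\pi$. The functions $E$ and $R$ are universal. Put
$r=4\sin^2(\omega/2)$, $\beta=\pi-\omega$ and $\kappa=\beta\sin\omega$. Then
\begin{align}
E={}&r+\tfrac32-(r+2)\kappa-\tfrac12r^2\ln r,\label{E}\\
R={}&-3r(r+2)\Cl_3(\omega)+[2r(r+3)\beta-4\sin\omega]\,\Cl_2(\omega)
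+\tfrac58r^2\ln^2r\nonumber\\
&-\Big[\frac{r(r+4)}{4}\beta^2+\frac{\pi^2r^2}{12}+2r+\frac{89r^2}{24}\Big]\ln r
+\Big(\frac{5r^2}{8}+r-\frac{11}{4}+\frac2r\Big)\beta^2\nonumber\\
&+\Big(\frac4r-\frac{59}{6}-\frac{89r}{12}\Big)\kappa
+\Big(\frac{25}{12}-\frac2r\Big)\pi^2+3+\frac{53r}{12}.\label{R}
\end{align}
Here $\Cl_2(\omega)=\sum_l\sin(l\omega)/l^2$ and
$\Cl_3(\omega)=\sum_l\cos(l\omega)/l^3$. For $r>4$ the formulas are continued
analytically.

To derive Eq.~\eqref{main}, write
\[A_1=\int_0^\infty dy\,\frac{f(y,0)H(y)}{y+r},\qquad
H(y)=\frac{2\pi}{3y}\int dx\,dw\,\frac{\Delta^3N_1}{xw}f(x,w),\]
and divide the $y$ integral at $Y=L^4$. From Eq.~\eqref{ang},
\begin{align}
\int\frac{dw}{\pi}\frac{\Delta^3}{w}&=\tfrac14x_<^2(3x_>-x_<),\nonumber\\
\int\frac{dw}{\pi}\frac{\lambda\phi}{w}&=(x-y)^2Z-(x+y)v_xv_y
+\tfrac12v_x^2v_y^2 .\label{wint}
\end{align}

Take first $y>Y$. For $x>1$ we use $n_x=1/x-1/x^2+O(x^{-3})$ and
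$\phi/\Delta=n_xn_y[1+z\cos\theta+O(z^2)]$ to get
\[N_1=\frac{7x+y-w}{2x^2y}
+O\Big[\Big(\frac1x+\frac1y\Big)\Big(\frac{1}{xy}+\frac{1}{x^{3/2}y^{1/2}}\Big)
\Big].\]
For $x<1$ both $N_1$ and this leading term are $O(x^{-3/2}y^{-1/2})$. Together
with Eqs.~\eqref{decay} and \eqref{wint}, these bounds show that $A_1$
converges absolutely. They also give
$H(y)=\frac32\pi^2\hat H(y/s)+O(Ly^{-1/2})$, where
\[\hat H(y)=\frac{2}{9\pi y^2}\int dx\,dw\,
\frac{\Delta^3(7x+y-w)}{x^3w}\,\hat f(x,w).\]
For small $y$ one may replace $\hat f(x,w)$ by $\hat f(x,x)$, with an error
$O(\sqrt y)$. The first of Eqs.~\eqref{wint}, together with
$\int dw\,\Delta^3/\pi=3x^2y^2/4$ and Eq.~\eqref{L}, then gives
$\hat H=\frac23-\ln y+O(\sqrt y)$. Define
\begin{equation}
\eta=\int_0^\infty\frac{dy}{y}
\Big[\hat f(y,0)\hat H(y)-\Theta(1-y)\Big(\frac23-\ln y\Big)\Big].\label{eta}
\end{equation}
Up to $O(LY^{-1/2})=o(1)$, the region $y>Y$ contributes
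\begin{equation}
\frac{\pi^2}{6}\Big[9\eta+6(L-\ln Y)+\frac92(L-\ln Y)^2\Big].\label{hard}
\end{equation}

For $y<Y$ we replace $f(y,0)$ by 1 and $f(x,w)$ by $f(x,x)$. By
Eq.~\eqref{wint}, the remaining $x$ integrand behaves as
$\mathrm{const}/x+O(x^{-2})$. The definition \eqref{L} therefore allows us to
replace $f(x,x)$ by $\Theta(s-x)$. By Eq.~\eqref{decay}, the errors of these
steps are bounded by $s^{-1/2}$ times a power of $L$, and so vanish.

From here on $\rho,v,n$ without a label refer to $y$. In the variable
$\rho_x$, the terms of Eq.~\eqref{wint} without $Z$ are rational. The
integrals with $Z$ that we need, here and for $A_2$, are
\begin{gather*}
\int_0^y\frac{dx}{x}Z=\frac{\pi^2}{6}-\Li(v)\equiv J,\qquad
\int_y^\infty\frac{dx}{x}Z=\Li(\rho),\\
\int_0^yZ\,dx=v+\rho\ln\rho,\qquad
\int_0^yxZ\,dx=\tfrac12\big[y-3v-\tfrac12v^2-\rho(4-\rho)\ln\rho\big],\\
\int_0^sZ\,dx=v(L+2)+\ln\rho+y\ln v+o(1),\\
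\int_0^sxZ\,dx=vs-\tfrac12v(v+2)(L+1)-\tfrac32\ln\rho+\tfrac12y^2\ln v+o(1).
\end{gather*}
The first line follows by differentiating with respect to $\rho$, and the
others by partial integration. Collecting terms with the help of $yv=y-v^2$,
we find
\begin{align}
H={}&\frac{\pi^2}{6}\big[3v(v+2)L+h_1\big],\label{h1}\\
h_1={}&y(y-2)[J+\Li(\rho)]+\big(3y-\tfrac52y^2\big)\ln v
+\Big(y+\frac{11}{2}+\frac5y\Big)\ln\rho\nonumber\\
&-\tfrac92y+\tfrac{81}{4}+5n-\tfrac{71}{4}\rho-\tfrac{97}{12}\rho v .\nonumber
\end{align}
At large $y$, $h_1$ approaches $6-9\ln y$, in agreement with $\hat H$.

The integral $A_2$ converges for $f=1$, and tends to that value by dominated
convergence. With the renaming used for Eq.~\eqref{new}, the limit is
\[A_2=\frac{\pi^2}{3}\int_0^\infty\frac{h_2\,dy}{y+r},\quad
h_2=\int_0^\infty\nu\,dx,\quad
\nu=\int\frac{dw}{\pi}\,\frac{(2xyw-\lambda)\psi_x-2\Delta v_xD_x}{xyw}.\]
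The last integrand is $O(x^{-3})$ at large $x$ and $O(\gamma_x^3)$ at small
$\gamma_x$, so this half of $A_2$ converges absolutely by itself.
Eqs.~\eqref{split} and \eqref{ang} give $\nu=3y\rho_x^2/(4x)$ for $x>y$. For
$x<y$ they give
\[y\nu=\Big(v-\tfrac32v^2+\frac{yv}{x}+x\Big)v_x-\tfrac14(3-2v+3v^2)x
-\tfrac12v^2-\frac{(x-y)^2}{x}Z .\]
The integrals listed above then yield
\begin{equation}
h_2=-yJ-\tfrac32y\ln v-\Big(v+\frac{1}{2y}\Big)\ln\rho
-\tfrac12-\tfrac12n+\tfrac14\rho+\tfrac13\rho v .\label{h2}
\end{equation}

For the last integration, let $\av G$ and $[G]$ be the finite parts of
$\int dy\,G/(y+r)$ and $\int dy\,G$. By this we mean that the integral is cut
at $\rho=1/Y$ and that all terms growing as powers of $Y$ or $\ln Y$ are
dropped. The terms dropped from Eq.~\eqref{h1} add up to
$\frac{\pi^2}{6}[(9L+6)\ln Y-\frac92\ln^2Y]$. They cancel the dependence of
Eq.~\eqref{hard} on $Y$. This proves Eq.~\eqref{main}, with
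\[E=\av{v(v+2)},\qquad R=\av{h_1+2h_2}.\]
In the variable $\rho$ the measures are
\[|dy|=(\rho^{-2}-1)\,d\rho,\qquad
\frac{|dy|}{y+r}=\Big(1+2\sum_{l\ge1}\rho^l\cos l\omega\Big)\frac{d\rho}{\rho}.\]
Termwise integration, with
$\sum_l\cos(l\omega)/l^2=\beta^2/4-\pi^2/12\equiv C_2$, gives
\begin{gather*}
\av1=-\ln r,\qquad \av n=\frac{\kappa}{r}+\frac{\ln r}{2},\qquad
\av\rho=\kappa-1-\Big(1-\frac r2\Big)\ln r,\\
\av{\rho^2}=(2-r)\av\rho+\ln r-\tfrac12,\qquad
\av{\ln v}=-\tfrac14(\beta^2+\ln^2r),\\
\av{\ln\rho}=-2C_2,\qquad \av{y^{-1}\ln\rho}=\frac{\beta^2-\pi^2}{2r},\\
\av{\rho\ln\rho}=1-2\sin\omega\,\Cl_2(\omega)-(2-r)C_2 .
\end{gather*}
For the dilogarithms we integrate by parts and differentiate with respect
to $r$:
\[d\av J=-C_2\,d\ln r-\Cl_2\,d\omega,\qquad
d\av{\Li(\rho)}=-\frac{\pi^2}{6}d\ln r
+\big(2\Cl_2-\tfrac12\beta\ln r\big)d\omega .\]
As $r\to0$, $\av J\to0$ and
$\av{\Li(\rho)}+\frac{\pi^2}{6}\ln r\to-3\zeta_3$. Since
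$\Cl_2'=-\frac12\ln r$ and $\Cl_3'=-\Cl_2$,
\[\av J=\beta\,\Cl_2-C_2\ln r,\qquad
\av{\Li(\rho)}=\beta\,\Cl_2-3\,\Cl_3-\frac{\pi^2}{6}\ln r .\]
Powers of $y$ are removed by $\av{yG}=[G]-r\av G$, with
\begin{gather*}
[1]=-2,\qquad[\ln\rho]=[\ln v]=[J]=0,\qquad[y\ln v]=1,\\
{}[\Li(\rho)]=3-\frac{\pi^2}{3},\qquad
[yJ+y\,\Li(\rho)]=\frac{\pi^2}{2}-\frac{45}{8}.
\end{gather*}
Substitution in Eqs.~\eqref{h1} and \eqref{h2} gives Eqs.~\eqref{E} and
\eqref{R}.

Two independent calculations provide checks. The function $E$ is known: the
function $f(r)$ of Ref.~[11], at renormalization scale $m$, equals
$-(E+5)/3$. The new function $R$ can be tested near $r=1$ against Ref.~[9],
whose $X_{\pi^0}$ is $A/(144\pi^2)$. With $S_2=4\Cl_2(\pi/3)/(9\sqrt3)$,
\[E'(1)=2-\frac{2\pi}{\sqrt3},\qquad
R'(1)=\frac{45\pi S_2}{\sqrt3}-4\zeta_3-\frac{9S_2}{4}+\frac{53\pi^2}{36}
-\frac{17\pi}{\sqrt3}+\frac{16}{3}.\]
For VMD the coefficient of $\delta$ in $X_{\pi^0}$ is therefore
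\begin{align*}
\frac{3E'L+R'}{864}={}&\Big(\frac1{72}-\frac{\pi}{72\sqrt3}\Big)\ln\frac Mm
-\frac{1}{1296}+\frac{5\pi S_2}{96\sqrt3}\\
&-\frac{11\pi}{864\sqrt3}-\frac{S_2}{384}-\frac{\zeta_3}{216}
+\frac{53\pi^2}{31104}.
\end{align*}
This agrees term by term with Eq.~(8) of Ref.~[9], and so do both logarithms
at $\delta=0$. The $m^2/M^2$ term of Ref.~[9] is about $10\%$ of $a^\pi$ for
the muon. It indicates the size of the power corrections, which are omitted in
Eq.~\eqref{main} and included in Eq.~\eqref{K}.

Eq.~\eqref{main} also holds far from $\delta=0$. For a massless pion $E=3/2$
and $R=1-2\pi^2/3$. For the electron $r$ is large, and the large $y$ limits of
Eqs.~\eqref{h1} and \eqref{h2} give
\[E\simeq-3\ln r,\qquad R\simeq\tfrac92\ln^2r-6\ln r+\tfrac32\pi^2 .\]
Since $\eta$ is the same for both leptons, the pion pole in the observable of
Ref.~[12] is, at leading power,
\begin{align}
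a^\pi_{\mu-e}=\Big(\frac\alpha\pi\Big)^3\frac{\pi^2m_\mu^2F_0^2}{6}
\Big\{&3[E(r)+3\ln r]\ln\frac{\Lambda^2}{m_\mu^2}\nonumber\\
&+R(r)-\tfrac92\ln^2r+6\ln r-\tfrac32\pi^2\Big\},\label{mue}
\end{align}
where now $r=m_\pi^2/m_\mu^2=1.632$. At this value $E=-3.789$ and $R=0.78$.
With $F_0=0.274$ GeV$^{-1}$,
\[a^\pi_{\mu-e}=-\Big(12.0\,\ln\frac{\Lambda^2}{m_\mu^2}+21.0\Big)
\times10^{-11},\]
which is $-57\times10^{-11}$ for VMD with $M=769$ MeV. The double logarithm
and the constant $\eta$ cancel, as anticipated in Ref.~[12]. The result is
nevertheless not free of parameters, because $\Lambda$ remains. It plays the
role of the low-energy constant that also enters $\pi^0\to e^+e^-$ [10,11].

We finally consider the sign of $a^\pi$, for arbitrary masses. Here $F_0$ is
absorbed in $f$. Call a symmetric form factor admissible if it is positive and
non-increasing in each argument, $y^4f(y,0)$ is non-decreasing, and
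Eq.~\eqref{start} converges absolutely. These are conditions on the shape,
which we do not derive from QCD. They allow a much faster fall than the
expected $1/y$. The third result is that for admissible $f$ and $\tilde f$
\begin{equation}
f\le\tilde f\ \text{ at all space-like momenta}
\quad\Longrightarrow\quad 0<a^\pi[f]\le a^\pi[\tilde f].\label{order}
\end{equation}

We first show that $N_2>0$, which was observed numerically in Ref.~[7]. Put
$\varepsilon=4\Delta^2/(xyw)$ and $S(\gamma)=\sqrt{\sin^2\gamma+\varepsilon}$.
Then $\sigma_x\sin\gamma_x=S(\gamma_x)$, and the same holds for $y$. By
Eqs.~\eqref{psi} and \eqref{split},
$2N_2=xyw\,[\chi(\gamma_x)+\chi(\gamma_y)]$, where
\[\chi(\gamma)=\Big(1+\frac\varepsilon2\Big)
\big[\arg(\cos\gamma+iS)-\gamma\big]-(S-\sin\gamma)\cos\gamma .\]
At fixed $\varepsilon$,
\[\chi'(\gamma)=-\frac{(S-\sin\gamma)^3}{2S}<0,\qquad
\chi(\pi-\gamma)=-\chi(\gamma).\]
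Because $\gamma_y<\pi-\gamma_x$, we have $\chi(\gamma_y)>-\chi(\gamma_x)$.
Hence $N_2>0$.

The kernel $N_1$ does change sign, so we bound it from below. The function
\[\frac\phi\Delta=\frac{1}{\sqrt{xy}}\int_0^z\frac{du}{1-2u\cos\theta+u^2}\]
is positive and convex in $\cos\theta$, with end values $n_xn_y/(1\mp z)$. It
lies below its chord. Using also $1-z^2\ge v_y$,
\[\frac\phi\Delta\le n_xn_y\frac{1+z\cos\theta}{1-z^2}
\le\frac{n_x}{y}(1+z\cos\theta).\]
With $(u)_+=\max(u,0)$ it follows that
\begin{equation}
N_1\ge n_x\big[\min(1,2/y)-(1-2/y)_+\,z\cos\theta\big].\label{low}
\end{equation}

Regard $A$ as a bilinear form $A[f_1,f_2]$ in the doubly virtual factor
$f_1\ge0$ and the singly virtual factor $f_2\ge0$. We show that it is
non-negative if either of them comes from an admissible form factor. Only
$A_1$ has to be considered.

Suppose $f_1$ is admissible, and fix $x$ and $y$. Then $\Delta$ is even in
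$\cos\theta$, while $f_1(x,w)/w$ decreases with $\cos\theta$. Both terms of
Eq.~\eqref{low} therefore have non-negative integrals over $w$, and the first
has a strictly positive one.

Suppose instead that $f_2$ is admissible, and fix $x$ and $w$. Put
$g=f_2(y)/[y(y+r)]$ and $G=(1-2/y)_+n_y\,g$. Since $yn_y=v_y$ increases,
$y^7G$ is non-decreasing, that is $G'\ge-7G/y$. We have the identity
\[-\Delta^3z\cos\theta=n_y\Big(v_x\Delta^3-\frac25n_x\,\partial_y\Delta^5\Big),\]
and $\Delta$ vanishes at both ends of the $y$ range. Partial integration and
$\Delta^2\le xy$ give
\begin{align*}
-\int dy\,g\,\Delta^3(1-2/y)_+z\cos\theta
&\ge\Big(1-\frac{14}{5}\Big)v_x\int dy\,G\Delta^3\\
&\ge-\frac95\int_{y>2}dy\,\frac{g\Delta^3}{y}.
\end{align*}
The first term of Eq.~\eqref{low} contains the same integral with coefficient
$2>9/5$, so the sum is non-negative.

The first case gives $A[f,f]>0$. The two cases together give
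\[A[\tilde f,\tilde f]-A[f,f]=A[\tilde f-f,\tilde f]+A[f,\tilde f-f]\ge0,\]
which proves Eq.~\eqref{order}. In particular, suppose an admissible form
factor lies between two admissible pole form factors. Its pion pole then lies
between the two single integrals \eqref{K}, whatever its analytic structure.

In summary, the pion-pole contribution of any form factor with finitely many
vector meson poles has been reduced to one integral, with no cut-off and no
expansion. At leading power in the chiral expansion, its dependence on the
lepton and pion masses is now known in closed form, and the form factor enters
only through $F_0$, $\Lambda$ and $\eta$. The last of these drops out of
$a_{\mu-e}$. Pointwise bounds on an admissible form factor carry over to
$a^\pi$. The uncertainty of the form factor itself [3--5] is not reduced by
these results.

\begin{thebibliography}{99}
\bibitem{1} D.~P.~Aguillard et al., Phys. Rev. Lett. {\bf 135}, 101802 (2025);
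R.~Aliberti et al., Phys. Rept. {\bf 1143}, 1 (2025).
\bibitem{2} B.~A.~Li, \emph{Form factor of $\pi^0\gamma^*\gamma^*$ and
contribution to muon g-2}, arXiv preprint (November 2003).
\bibitem{3} M.~Hoferichter, B.-L.~Hoid, B.~Kubis, S.~Leupold and
S.~P.~Schneider, JHEP {\bf 10}, 141 (2018), arXiv:1808.04823.
\bibitem{4} P.~Masjuan and P.~Sanchez-Puertas, Phys. Rev. D {\bf 95}, 054026
(2017), arXiv:1701.05829.
\bibitem{5} A.~G\'erardin, H.~B.~Meyer and A.~Nyffeler, Phys. Rev. D
{\bf 100}, 034520 (2019); T.~Lin et al., arXiv:2411.06349;
F.~Hagelstein et al., arXiv:2606.11181.
\bibitem{6} F.~Jegerlehner and A.~Nyffeler, Phys. Rept. {\bf 477}, 1 (2009);
G.~Colangelo, M.~Hoferichter, M.~Procura and P.~Stoffer, JHEP {\bf 09}, 074
(2015).
\bibitem{7} A.~Nyffeler, Phys. Rev. D {\bf 94}, 053006 (2016),
arXiv:1602.03398.
\bibitem{8} M.~Knecht and A.~Nyffeler, Phys. Rev. D {\bf 65}, 073034 (2002).
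\bibitem{9} I.~Blokland, A.~Czarnecki and K.~Melnikov, Phys. Rev. Lett.
{\bf 88}, 071803 (2002), hep-ph/0112117.
\bibitem{10} M.~Knecht, A.~Nyffeler, M.~Perrottet and E.~de Rafael,
Phys. Rev. Lett. {\bf 88}, 071802 (2002).
\bibitem{11} M.~J.~Ramsey-Musolf and M.~B.~Wise, Phys. Rev. Lett. {\bf 89},
041601 (2002), hep-ph/0201297.
\bibitem{12} S.~Li, V.~Pascalutsa and M.~Pospelov, arXiv:2606.08329.
\bibitem{13} S.~Bauberger and M.~B\"ohm, Nucl. Phys. B {\bf 445}, 25 (1995).
\end{thebibliography}
\end{document}
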